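\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{procedure}[theorem]{Procedure}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cV}{\mathcal V}
\newcommand{\BO}{\mathsf{BO}}
\newcommand{\LT}{\mathsf{LT}}
\newcommand{\CSP}[1]{\mathsf{\#CSP}(#1)}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\opt}{opt}
\DeclareMathOperator{\Opt}{Opt}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\cost}{cost}

\title{From Block Orthogonality to Ground States:\\
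A Dichotomy for Counting Optimal Solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cai and Chen classified the complexity of all counting CSPs with algebraic
complex weights, and Liu and Meng recently made that classification
effective. Both results sum over all assignments. We classify the problem of
summing over the \emph{optimal} assignments, for every finite language whose
constraints carry a cost and an algebraic complex weight. This problem
includes counting the optimal solutions of any valued CSP, that is, computing
the ground-state degeneracy of any finite spin system. It is always either
polynomial-time computable or $\#\mathrm P$-hard, and the boundary between the
two cases is decidable. For languages with constants, the same boundary
governs every fixed number of terms of the low-temperature expansion.

The main step is a theorem about optimization. For every valued CSP that is
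not $\mathrm{NP}$-hard, one can compute in polynomial time an ordinary CSP
instance whose solutions are exactly the optimal solutions. Its relations
inherit all polymorphisms common to the sets of optimal solutions. The
algorithm alternates linear programming with a consistency test in a free
algebra. For decidability, we use Hilbert bases to replace an infinite family
of functions by a computable finite language.
\end{abstract}

\section{Introduction}
\label{sec:intro}

A finite set of local interactions gives rise to two basic computational
problems. The first is to minimize the total energy. This is the valued CSP,
whose complexity is determined by the theorem of Kolmogorov, Krokhin, and
Rol\'inek~\cite{KKR} together with the CSP dichotomy~\cite{Bulatov17,Zhuk}.
The second is to evaluate the partition function. Its complexity was
determined by Cai and Chen~\cite{CC}. Liu and Meng~\cite{LM} proved that the
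Cai--Chen criterion is decidable and is equivalent to a single condition,
Block Orthogonality.

Neither classification says when one can count the states of minimum energy.
This problem can be hard when minimization is easy, as for minimum
$s$--$t$ cuts~\cite{PB}. It can also be easy when the partition function is
hard, as for the ferromagnetic Potts model. We give a complete and effective
classification of it, with complex weights allowed.

Fix $D=\{0,\ldots,q-1\}$. Let $\cF$ be a finite set of functions on $D$ whose
values are Laurent polynomials in $t$ with algebraic complex coefficients.
Think of $t$ as $e^{-\beta}$, where $\beta$ is the inverse temperature. The
lowest term of a value specifies a \emph{cost}, its exponent, and a
\emph{weight}, its coefficient. If $\opt(I)$ is the least total cost of an
assignment to an instance $I$, then the partition function has the form
\[
  Z_I(t)=t^{\opt(I)}\bigl(z_0+z_1t+z_2t^2+\cdots\bigr).
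\]
The problem $\LT_k(\cF)$ asks for $\opt(I)$ and $z_0,\ldots,z_k$. The
coefficient $z_0$ is the total weight of the optimal assignments, and it
counts them when all weights are $1$.

The \emph{ground function} of $I$ sends each optimal assignment to its weight
and every other assignment to zero. Let $\cG_{\cF}$ be the infinite set of
ground functions. Write $\BO(\cG_{\cF})$ if every finite subset of it
satisfies the Block Orthogonality condition.

\begin{theorem}[Ground-state dichotomy]
\label{thm:main}
If $\BO(\cG_{\cF})$ holds, then $\LT_0(\cF)$ is computable in polynomial
time. Otherwise it is $\#\mathrm P$-hard. Moreover, there is an algorithm
that, given $q$ and $\cF$, decides whether $\BO(\cG_{\cF})$ holds.
\end{theorem}

When no value depends on $t$, the problem $\LT_0(\cF)$ is $\CSP{\cF}$. Thus
Theorem~\ref{thm:main} contains the dichotomy of~\cite{CC} and the
decidability theorem of~\cite{LM}, both of which enter its proof.

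We say that $\cF$ \emph{has constants} if it contains the indicator function
of each element of $D$. For such languages, later coefficients are no harder
than the first.

\begin{theorem}[Low-temperature expansion]
\label{thm:expansion}
Suppose that $\cF$ has constants. If $\BO(\cG_{\cF})$ holds, then
$\LT_k(\cF)$ is computable in polynomial time for every fixed $k$. Otherwise
$\LT_k(\cF)$ is $\#\mathrm P$-hard for every $k$.
\end{theorem}

Both algorithms rest on the following result, which concerns costs alone.
Write $\Opt(I)$ for the set of optimal assignments of $I$.

\begin{theorem}[Local description of the optimal solutions]
\label{thm:local}
Suppose that some cyclic operation of arity at least two preserves $\Opt(J)$
for all instances $J$ over $\cF$. Then there is a polynomial-time algorithm
that, given $I$, either correctly reports that no assignment has finite cost,
or computes $\opt(I)$ and relations $H_v$ and $H_C$, one for each variable
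and each constraint, such that
\[
  \Opt(I)=\{x: x_v\in H_v\text{ for all }v,\ x_C\in H_C\text{ for all }C\}.
\]
Every operation that preserves all the relations $\Opt(J)$ also preserves
every $H_v$ and $H_C$.
\end{theorem}

The hypothesis holds unless computing $\opt(I)$ is $\mathrm{NP}$-hard
(Remark~\ref{rem:nphard}).

Two problems are not resolved here. Without constants, the criterion for
$k\ge1$ differs from the criterion for $k=0$
(Appendix~\ref{app:constants}), and we do not determine it. Also, our weights
have characteristic zero, so we do not settle modular counting
CSP~\cite{KB}.

\paragraph{From one optimal solution to all of them.}
Block Orthogonality supplies a Mal'tsev operation that preserves every set
$\Opt(I)$. This operation need not preserve the constraints, or even their
sets of feasible tuples, so the usual counting algorithms do not apply.
Optimization algorithms do not suffice either. They first pass to a core,
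which loses optimal solutions. Without that step, it can be
$\mathrm{NP}$-hard just to list the feasible values of a variable
(Appendix~\ref{app:feasibility}).

We therefore keep the whole domain and prune values and tuples by two rules.
One rule solves a tractable CSP over a free algebra associated with the core.
The other solves a linear program. The structure $H$ that survives has
exactly the optimal assignments as its solutions. To see that $H$ is
preserved by the Mal'tsev operation, we turn $H^3$ into an instance, with
multiplicities taken from the linear program. The first rule ensures that the
three projections are optimal for this instance. Their Mal'tsev combination
is then optimal too. Its image survives both rules and hence lies in $H$.

\paragraph{From a local description to the coefficients.}
The relations $H_C$ give a compact representation of $\Opt(I)$. We sum the
weights by eliminating variables, using only values of the whole ground
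function. The individual weight functions need not be tractable. For later
coefficients, Theorem~\ref{thm:local} shows that a non-optimal assignment has
a constraint on which it differs from every optimal one. Fixing the variables
of that constraint raises the optimum, so a search of depth $k$ suffices.

\paragraph{From infinitely many ground functions to a finite language.}
Liu and Meng reduce Block Orthogonality to questions about permutations of
bounded powers $D^a$. We show that each such question about $\cG_{\cF}$
depends only on instances with $2q^a$ variables. The relevant instances are
integer points of finitely many rational cones. Hilbert bases of these cones
yield a finite language for which all the questions have the same answers.

\paragraph{Relation to earlier classifications.}
Counting CSP was classified for relations in~\cite{Bulatov13,DR}, for
nonnegative weights in~\cite{CCL}, and for complex weights in~\cite{CC}. The
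passage from a valued language to its relations $\Opt(I)$, and its analysis
by linear programming duality, are standard in valued CSP~\cite{FZ,KO,TZ}.
Fulla, Uppman, and \v Zivn\'y~\cite{FUZ} studied the enumeration of optimal
solutions for Boolean surjective problems. We know of no earlier
classification of counting optimal solutions over arbitrary finite domains.

Several of our tools are borrowed. Free structures come from the algebraic
theory of promise CSP~\cite{BBKO}, and exponential structures go back to
Lov\'asz~\cite{Lovasz}. Building an instance from a fractional solution is
close to a construction of Butti and Dalmau~\cite{ButtiDalmau}. The
elimination in Section~\ref{sec:sum} adapts the algorithm of Cai and Chen,
and the branching in Section~\ref{sec:later} follows Lawler~\cite{Lawler}.

\paragraph{Organization.}
Section~\ref{sec:prelim} contains the definitions and the results we quote.
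Section~\ref{sec:hard} proves hardness and constructs the Mal'tsev operation.
Section~\ref{sec:local} proves Theorem~\ref{thm:local}, and
Section~\ref{sec:coeff} gives the counting algorithms.
Section~\ref{sec:decide} proves decidability. Examples appear in
Appendix~\ref{app:examples}.

\section{Problems and tractability conditions}
\label{sec:prelim}

\subsection{Costs, weights, and ground functions}

Write $[n]=\{1,\ldots,n\}$. Algebraic numbers are represented exactly, and
all arities are positive. Let $f\in\cF$ have arity $r$ and let $c\in D^r$. If
$f(c)\ne0$, write its lowest term as $w_f(c)t^{\gamma_f(c)}$. If $f(c)=0$,
put $w_f(c)=0$ and $\gamma_f(c)=\infty$. Let $\dom f=\{c:f(c)\ne0\}$.
Rational costs are covered by rescaling. Throughout, $K$ is the number field
generated by the weights $w_f(c)$ and their conjugates.

An instance $I$ has a nonempty ordered set $V$ of variables and a multiset of
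constraints $C=(f_C;v_1,\ldots,v_r)$. A variable may be repeated in a
constraint. For $x\in D^V$, put $x_C=(x_{v_1},\ldots,x_{v_r})$ and
\[
  \gamma_I(x)=\sum_C\gamma_{f_C}(x_C),\qquad
  w_I(x)=\prod_Cw_{f_C}(x_C),\qquad
  Z_I(t)=\sum_{x\in D^V}\prod_Cf_C(x_C).
\]
An assignment is \emph{feasible} if its cost $\gamma_I(x)$ is finite. If $I$
has a feasible assignment, then $\opt(I)$ is the minimum cost, $\Opt(I)$ is
the set of minimizers, and the ground function is
\[
  g_I=w_I\cdot\one_{\Opt(I)}.
\]
Its support is $\Opt(I)$, and $z_0=\sum_xg_I(x)$. The family $\cG_{\cF}$
consists of these functions. If $I$ is infeasible, we set $\opt(I)=\infty$
and $\Opt(I)=\varnothing$, and all $z_j$ are zero.

An operation $\varphi:D^\ell\to D$ \emph{preserves} a relation if applying it
coordinatewise to $\ell$ tuples of the relation gives a tuple of the
relation. It is \emph{idempotent} if $\varphi(a,\ldots,a)=a$, and
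\emph{cyclic} if it is unchanged by rotating its arguments. A \emph{Mal'tsev
operation} is a ternary operation $m$ with $m(a,b,b)=m(b,b,a)=a$.

\subsection{Block Orthogonality}

Let $\cH$ be a set of algebraic complex-valued functions on $D$. The family
$W_{\cH}$ consists of the functions obtained by multiplying the constraints
of an instance over $\cH$ and summing out a proper subset of its variables.
For $G:D^n\to\mathbb C$, let $G^{[i]}$ be obtained by summing out the last
$n-i$ variables. When $n\ge2$, the \emph{rows} of $G$ are the vectors
$G(x,\ast)\in\mathbb C^D$ for $x\in D^{n-1}$. The relation $\Omega_G$
consists of the pairs of indices of nonzero proportional rows.

The function $G$ is \emph{block-orthogonal} if any two nonzero rows $u,u'$
with overlapping supports satisfy two conditions. First, their vectors of
absolute values are proportional. Second, either $u$ and $u'$ are
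proportional, or $\sum_zu_z\overline{u'_z}=0$ on every level set of $|u|$. In
particular, non-proportional rows are orthogonal, so $\Omega_G$ has at most
$q$ classes.

A \emph{purification} of $G$ expresses its nonzero values as roots of unity
times monomials in multiplicatively independent generators, and replaces the
generators by distinct primes. The condition $\BO(\cH)$ requires a
block-orthogonal purification for each member of $W_{\cH}$ of arity at least
two. This is equivalent to the condition of Cai and
Chen~\cite[Section~F.3]{LM}. It holds for $\cH$ exactly when it holds for all
finite subsets of $\cH$.

\begin{theorem}[Cai and Chen~\cite{CC}]
\label{thm:cc}
Let $\cH$ be finite. If $\BO(\cH)$ fails, then $\CSP{\cH}$ is
$\#\mathrm P$-hard. If it holds, then every member of $W_{\cH}$ of arity at
least two is itself block-orthogonal.
\end{theorem}

For $h:D^r\to\mathbb C$ and $a\ge1$, define $h^{\otimes a}$ on the domain
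$D^a$ by
\[
  h^{\otimes a}(u_1,\ldots,u_r)=\prod_{i\in[a]}h(u_{1,i},\ldots,u_{r,i}).
\]
An \emph{automorphism} of $\cH^{\otimes a}=\{h^{\otimes a}:h\in\cH\}$ is a
permutation of $D^a$ that preserves all values of these functions. Two
elements of $D^a$ are \emph{twins} if exchanging one for the other in a
single argument never changes a value.

Consider a monomial $M=X_{u^1}\cdots X_{u^a}$ in variables $X_u$, $u\in D^n$,
with its factors in a fixed order. Put $\beta_M(j)=(u^1_j,\ldots,u^a_j)$. For
monomials of degree $a$, write $M\approx_{\cH}N$ if $\cH^{\otimes a}$ has an
automorphism $\sigma$ such that $\sigma(\beta_M(j))$ and $\beta_N(j)$ are
twins for every $j\in[n]$.

\begin{theorem}[Liu and Meng~{\cite[Sections~F.3--F.9]{LM}}]
\label{thm:lm}
For $2\le n\le q^2+1$, one can compute from $q$ and $K$ a finite set $Q_n$ of
homogeneous polynomials of positive degree in the variables $X_u$,
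$u\in D^n$, such that the following hold for every finite set $\cH$ of
$K$-valued functions.
\begin{enumerate}
\item[(a)] $\BO(\cH)$ is decidable. If it holds, then one Mal'tsev operation
preserves $\supp G$ for every $G\in W_{\cH}$, and also $\Omega_G$ whenever
$G$ has arity at least two.
\item[(b)] Every projection of the support of a member of $W_{\cH}$ onto a
nonempty set of coordinates is the support of a member of $W_{\cH}$.
\item[(c)] $\BO(\cH)$ holds if and only if, for each $n$, every $P\in Q_n$
vanishes on all $n$-ary members of $W_{\cH}$.
\item[(d)] A polynomial $P\in Q_n$ vanishes on all $n$-ary members of
$W_{\cH}$ if and only if its coefficients sum to zero on each
$\approx_{\cH}$-class of its monomials.
\end{enumerate}
\end{theorem}

Part~(d) rests on a pinned form of Young's isomorphism theorem~\cite{Young}.

\subsection{Decision and optimization}

\begin{theorem}[Barto and Kozik~\cite{BK}; Bulatov~\cite{Bulatov17};
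Zhuk~\cite{Zhuk}]
\label{thm:csp}
Every Mal'tsev operation on a finite set generates a cyclic operation of
arity at least two. If a finite set of relations on a finite domain is
preserved by an idempotent cyclic operation of arity at least two, then its
decision CSP is solvable in polynomial time.
\end{theorem}

A \emph{fractional polymorphism} of arity $\ell$ is a probability
distribution on operations $\varphi:D^\ell\to D$ such that
\[
  \mathbb E\,\gamma_f\bigl(\varphi(c^1,\ldots,c^\ell)\bigr)
  \le\frac1\ell\sum_{i\in[\ell]}\gamma_f(c^i)
  \qquad(f\in\cF,\ c^1,\ldots,c^\ell\in\dom f).
\]
Every operation in its support preserves each $\dom f$. It is \emph{cyclic}
if it is supported on cyclic operations.

A \emph{fractional solution} $\mu$ of $I$ consists of a distribution $\mu_v$
on $D$ for each variable and a distribution $\mu_C$ on $\dom f_C$ for each
constraint $C=(f_C;v_1,\ldots,v_r)$. The $i$th marginal of $\mu_C$ must be
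$\mu_{v_i}$. Put $\cost(\mu)=\sum_C\mathbb E_{c\sim\mu_C}\gamma_{f_C}(c)$.
The next statement is the tightness of the basic linear program on
$(1,\infty)$-minimal instances.

\begin{theorem}[Kolmogorov, Krokhin, and Rol\'inek~\cite{KKR}]
\label{thm:kkr}
Suppose that the costs of $\cF$ have a cyclic fractional polymorphism of
arity at least two. Let $\mu$ be a fractional solution of $I$ such that each
$\mu_v$ is supported on values taken by $v$ in feasible assignments. Then
$\cost(\mu)\ge\opt(I)$.
\end{theorem}

Finally, let $R$ be a relation preserved by a Mal'tsev operation $m$. Its
\emph{signature} is the set of triples $(i,a,b)$ for which two tuples of $R$,
possibly equal, agree before position $i$ and have entries $a,b$ at position
$i$. A \emph{compact representation} is a subset of $R$ with the same
signature and at most two tuples per triple. Restricting one to an initial
segment of the coordinates, and discarding surplus tuples, gives a compact
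representation of that projection.

\begin{theorem}[Bulatov and Dalmau~\cite{BD}]
\label{thm:bd}
A compact representation generates $R$ under $m$. Given one, the following
tasks take polynomial time: extending a given prefix to a tuple of $R$, or
reporting that this is impossible; and computing a compact representation of
the intersection of $R$ with an $m$-invariant constraint of bounded arity.
\end{theorem}

We also use this when different coordinates carry different Mal'tsev algebras
of bounded size. That case follows by embedding these idempotent algebras in
their product.

\section{From ground functions to hardness and a common operation}
\label{sec:hard}

A ground function can be used as a constraint arbitrarily often. The reason
is that a single comparison of costs tells whether all its copies can be
optimal at once.

\begin{lemma}
\label{lem:hard}
If $\BO(\cG_{\cF})$ fails, then $\LT_0(\cF)$ is $\#\mathrm P$-hard.
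\end{lemma}

\begin{proof}
Choose a finite $\cH\subseteq\cG_{\cF}$ that violates Block Orthogonality. By
Theorem~\ref{thm:cc}, it suffices to reduce $\CSP{\cH}$ to $\LT_0(\cF)$.
Consider an instance with constraint functions $g_{I_1},\ldots,g_{I_s}$.
Replace the $j$th constraint by a copy of $I_j$ on its scope, and call the
result $I^*$.

Every assignment to $I^*$ costs at least $L=\sum_j\opt(I_j)$. Equality holds
exactly when all $s$ ground functions are nonzero, and then their product is
the weight of the assignment. The required sum is therefore the coefficient
$z_0$ of $I^*$ if $\opt(I^*)=L$, and zero otherwise.
\end{proof}

\begin{remark}
\label{rem:nphard}
Fix a prime $\ell>q$. If no cyclic operation of arity $\ell$ preserves all
the relations $\Opt(J)$, then finitely many of them already exclude every
such operation. Their decision CSP is $\mathrm{NP}$-hard~\cite{BK,BJK}, and
the substitution above reduces it to computing $\opt$. Thus the hypothesis of
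Theorem~\ref{thm:local} holds whenever optimization is not
$\mathrm{NP}$-hard.
\end{remark}

For the later coefficients we will also need unweighted constraints. Let
$\cG^+$ consist of $\cG_{\cF}$ and the indicator functions of all projections
of nonempty relations $\Opt(I)$ onto nonempty sets of variables.

\begin{lemma}
\label{lem:maltsev}
Assume $\BO(\cG_{\cF})$. Then $\BO(\cG^+)$ holds. Moreover, one Mal'tsev
operation $m$ preserves $\supp G$ and $\Omega_G$ for all $G\in W_{\cG^+}$ for
which they are defined.
\end{lemma}

\begin{proof}
Let $A\in W_{\cG^+}$ have arity $n$, where $2\le n\le q^2+1$, and fix an
instance representing it. For each projection indicator $\one_R$ in this
instance, Theorem~\ref{thm:lm}(b) gives $G_R\in W_{\cG_{\cF}}$ with support
$R$. Let $A_L$ be obtained by replacing every $\one_R$ by $G_R^L$. Using $L$
copies of an instance for $G_R$, with separate summed variables, shows that
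$A_L\in W_{\cG_{\cF}}$ for all $L\ge1$.

Each entry of $A_L$ is a finite sum of terms $b\lambda^L$ with
$\lambda\ne0$. Setting $L=0$ in this expression gives the corresponding entry
of $A$. Hence, for $P\in Q_n$,
\[
  P(A_L)=\sum_jb_j\lambda_j^L,\qquad P(A)=\sum_jb_j,
\]
with distinct nonzero $\lambda_j$. By Theorem~\ref{thm:lm}(c), $P(A_L)=0$ for
all $L\ge1$. The resulting Vandermonde system forces every $b_j$ to be zero,
so $P(A)=0$. Applying Theorem~\ref{thm:lm}(c) again gives $\BO(\cH)$ for
every finite $\cH\subseteq\cG^+$.

By Theorem~\ref{thm:lm}(a), each finite subset has a suitable Mal'tsev
operation. If each of the finitely many Mal'tsev operations on $D$ failed for
some finite subset, then all would fail for the union of those subsets. So
one operation works throughout.
\end{proof}

In particular, $m$ preserves every $\Opt(I)$. By Theorem~\ref{thm:csp},
$\BO(\cG_{\cF})$ therefore implies the hypothesis of
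Theorem~\ref{thm:local}.

\section{Describing all optimal solutions}
\label{sec:local}

This section proves Theorem~\ref{thm:local}. Assume that a cyclic operation
$\psi$ of arity $\ell\ge2$ preserves every $\Opt(J)$. We do not assume that
$\psi$ preserves the relations $\dom f$.

\subsection{A fractional polymorphism and a core}

\begin{lemma}
\label{lem:cyclic}
The costs of $\cF$ have a cyclic fractional polymorphism of arity $\ell$.
\end{lemma}

\begin{proof}
Let $\Lambda$ be the set of tuples $\lambda=(f;c^1,\ldots,c^\ell)$ with
$f\in\cF$ and all $c^i\in\dom f$. Let $\mathcal O$ be the set of cyclic
$\ell$-ary operations that preserve every $\dom f$. For
$\varphi\in\mathcal O$, put
\[
  d_\varphi(\lambda)=\gamma_f\bigl(\varphi(c^1,\ldots,c^\ell)\bigr)
  -\frac1\ell\sum_i\gamma_f(c^i).
\]
Suppose that the lemma fails. Then no convex combination of the vectors
$d_\varphi$ is nonpositive. By Farkas' lemma there is $y\ge0$ with
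$\sum_\lambda y_\lambda d_\varphi(\lambda)>0$ for all
$\varphi\in\mathcal O$. This is vacuous if $\mathcal O$ is empty. After
perturbing and scaling, all $y_\lambda$ are positive integers. Rotating
$c^1,\ldots,c^\ell$ does not change $d_\varphi(\lambda)$, so we may sum over
rotations and assume that $y$ is rotation invariant.

Define an instance $J$ with variable set $D^\ell$. For each $\lambda$,
include $y_\lambda$ copies of the constraint $f$ whose $j$th variable is
$(c^1_j,\ldots,c^\ell_j)$. Assignments to $J$ are $\ell$-ary operations, and
the feasible ones are those preserving every $\dom f$. By symmetry, each
projection has cost $\sum_\lambda y_\lambda\frac1\ell\sum_i\gamma_f(c^i)$.
Every cyclic operation costs strictly more, so none is optimal.

Take an optimal operation and its $\ell$ rotations, which are all optimal by
symmetry. Applying $\psi$ to them gives an optimal operation. Rotating the
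arguments of this operation rotates the arguments of $\psi$, so it is cyclic.
This is a contradiction.
\end{proof}

Let $\mathcal E$ be the set of maps $D\to D$ that occur in the support of a
unary fractional polymorphism. Composing independent random maps shows that
$\mathcal E$ is a monoid. Choose $e\in\mathcal E$ with smallest image, and
replace it by a power so that $e\circ e=e$. Put $B=e(D)$.

\begin{lemma}
\label{lem:core}
There is an idempotent cyclic operation $\chi:B^\ell\to B$ that preserves the
restriction of every $\dom f$ to $B$. There is also a unary fractional
polymorphism $\rho$ supported on maps $h\circ e\circ h'$ with
$h,h'\in\mathcal E$.
\end{lemma}

\begin{proof}
Take $\varphi$ in the support of the fractional polymorphism from
Lemma~\ref{lem:cyclic}. The map $\delta(a)=\varphi(a,\ldots,a)$ belongs to
$\mathcal E$. By minimality of $B$, the map $e\circ\delta$ restricts to a
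permutation $\tau$ of $B$. Since $\tau^{-1}$ is a power of $\tau$, the
operation $\chi=\tau^{-1}\circ e\circ\varphi$ on $B$ has the required
properties.

Now take a unary fractional polymorphism with $e$ in its support, and compose
$N$ independent samples. The result is again a fractional polymorphism. With
probability tending to one as $N\to\infty$, some sample equals $e$. Any limit
point of these distributions can serve as $\rho$.
\end{proof}

Let $\cV$ be the variety generated by the finite algebra $(B,\chi)$. Its free
algebra $\mathbf A$ on the generating set $D$ is finite. We write $a$ also
for the generator corresponding to $a\in D$. These objects depend only on
$\cF$.

\subsection{Consistent restrictions}

Fix an instance $I$. A \emph{system} $T$ over $I$ consists of a finite set
$T_v$ for each variable and a relation
$T_C\subseteq T_{v_1}\times\cdots\times T_{v_r}$ for each constraint. A
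\emph{solution} is a choice of $y_v\in T_v$ with $y_C\in T_C$ for all $C$. A
\emph{homomorphism} $\varphi:X\to T$ is a family of maps
$\varphi_v:X_v\to T_v$ that sends each $X_C$ into $T_C$. Products and images
of systems are formed separately at each variable and constraint.

We call $T$ a \emph{$\cV$-system} if each $T_v$ is an algebra in $\cV$ and
each $T_C$ is closed under its operation. A \emph{restriction} is a system
$H$ with $H_v\subseteq D$ and $H_C\subseteq\dom f_C$.

\begin{definition}
\label{def:consistent}
A system $X$ with all $X_v$ nonempty is \emph{consistent} if the following
holds. For every $\cV$-system $T$, every homomorphism $\varphi:X\to T$, and
every $a\in X_v$, there is a solution $y$ of $T$ with $y_v=\varphi_v(a)$.
\end{definition}

Thus a consistent system behaves, under maps into $\cV$-systems, as though
each of its elements belonged to a solution. It need not have solutions of
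its own. The next lemma is the reason for this definition.

\begin{lemma}
\label{lem:products}
Homomorphic images and finite products of consistent systems are consistent.
\end{lemma}

\begin{proof}
For images, compose the two homomorphisms. For products, let $X$ and $Y$ be
consistent and let $\varphi:X\times Y\to T$ map into a $\cV$-system. Fix
$(a,b)\in X_v\times Y_v$.

Define a system $T^Y$ as follows. At a variable $u$, take the algebra of all
maps $Y_u\to T_u$ with the pointwise operation. At a constraint $C$, take the
tuples of maps $(\alpha_1,\ldots,\alpha_r)$ such that
$(\alpha_i(c_i))_{i\in[r]}\in T_C$ for all $c\in Y_C$. This is a
$\cV$-system, and its solutions are the homomorphisms $Y\to T$.

The maps $a'\mapsto\varphi_u(a',\cdot)$ form a homomorphism $X\to T^Y$.
Consistency of $X$ therefore gives a homomorphism $\alpha:Y\to T$ with
$\alpha_v=\varphi_v(a,\cdot)$. Consistency of $Y$ then gives a solution $y$
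of $T$ with $y_v=\alpha_v(b)=\varphi_v(a,b)$.
\end{proof}

\begin{lemma}
\label{lem:test}
Given a restriction $H$, one can compute in polynomial time the largest
consistent restriction contained in $H$, or report that there is none.
\end{lemma}

\begin{proof}
Let $\langle H\rangle$ be the $\cV$-system whose members are the subalgebras
of $\mathbf A$ and of its powers generated by the sets $H_v$ and $H_C$. The
algebra $\langle H\rangle_v$ is free on $H_v$. Hence every homomorphism from
$H$ to a $\cV$-system extends to $\langle H\rangle$. It follows that $H$ is
consistent exactly when each $H_v$ is nonempty and, for each $a\in H_v$, the
system $\langle H\rangle$ has a solution with $y_v=a$.

Each such test is a CSP instance over one fixed finite language. Its domain
is $\mathbf A$, and its relations are those generated by subsets of $D^r$,
for $r$ up to the largest arity in $\cF$ and for $r=1$. The operation of
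$\mathbf A$ is idempotent and cyclic and preserves these relations, including
the singletons. By Theorem~\ref{thm:csp}, the test takes polynomial time.

Repeatedly delete a value that fails its test, together with the tuples that
use it at that variable. If $H'\subseteq H$ is consistent, then
$\langle H'\rangle\subseteq\langle H\rangle$, so nothing in $H'$ is deleted.
The process ends with an empty set $H_v$ or with a consistent restriction.
\end{proof}

A fractional solution \emph{on $H$} is one supported on the sets $H_v$ and
$H_C$.

\begin{lemma}
\label{lem:bound}
If $H$ is a consistent restriction, then $I$ is feasible, and every
fractional solution on $H$ has cost at least $\opt(I)$.
\end{lemma}

\begin{proof}
Let $T$ have $T_v=B$ and let $T_C$ be the restriction of $\dom f_C$ to $B$.
This is a $\cV$-system by Lemma~\ref{lem:core}, and its solutions are
feasible assignments. For $h'\in\mathcal E$, the map $e\circ h'$ gives a
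homomorphism $H\to T$. So, for each $a\in H_v$, some feasible $y$ has
$y_v=e(h'(a))$. In particular, $I$ is feasible. For $h\in\mathcal E$, the
assignment $h\circ y$ is feasible as well, and its value at $v$ is
$h(e(h'(a)))$.

Given a fractional solution $\mu$ on $H$, apply an independent random map
drawn from $\rho$ to each of its distributions. This gives a fractional
solution $\mu'$ with $\cost(\mu')\le\cost(\mu)$. By the previous paragraph,
each $\mu'_v$ is supported on values taken by $v$ in feasible assignments.
Lemma~\ref{lem:cyclic} and Theorem~\ref{thm:kkr} now give
$\cost(\mu')\ge\opt(I)$.
\end{proof}

\subsection{The largest stable restriction}

\begin{definition}
A restriction $H$ is \emph{stable} if it is consistent and admits a
fractional solution of cost $\opt(I)$ whose supports are exactly the sets
$H_v$ and $H_C$.
\end{definition}

For example, each $x\in\Opt(I)$ gives a stable restriction with
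$H_v=\{x_v\}$ and $H_C=\{x_C\}$.

\begin{procedure}
\label{proc:stable}
Start with $H_v=D$ and $H_C=\dom f_C$. Repeat the following steps until $H$
no longer changes.
\begin{enumerate}
\item Replace $H$ by its largest consistent subrestriction. If there is none,
report that $I$ is infeasible.
\item Minimize the cost over fractional solutions on $H$. Delete each value
and tuple that has probability zero in every minimizer.
\end{enumerate}
\end{procedure}

\begin{lemma}
\label{lem:largest}
Procedure~\ref{proc:stable} runs in polynomial time and correctly recognizes
infeasible instances. On a feasible instance, it returns the largest stable
restriction, and its linear programs all have value $\opt(I)$.
\end{lemma}

\begin{proof}
Each round before the last deletes something. Step~1 takes polynomial time by
Lemma~\ref{lem:test}, and Step~2 requires polynomially many linear programs.
If $I$ is infeasible, Lemma~\ref{lem:bound} shows that the procedure stops in
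Step~1.

Suppose that $I$ is feasible. We claim that $H$ always contains every stable
restriction. Step~1 preserves this property. At the start of Step~2, the
restriction $H$ is consistent and contains an optimal assignment. By
Lemma~\ref{lem:bound}, the minimum cost is then exactly $\opt(I)$. The
fractional solution witnessing stability of any $H'\subseteq H$ is therefore
a minimizer, so Step~2 deletes nothing from $H'$.

At termination, $H$ is consistent and each value and tuple has positive
probability in some minimizer. An average of these minimizers shows that $H$
is stable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Let $I$ be feasible and let $H$ be the largest stable restriction. Fix a
rational fractional solution $\mu$ witnessing its stability. Every optimal
assignment is a solution of $H$.

Conversely, let $x$ be a solution of $H$, regarded as a fractional solution.
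Since $\mu$ has full support on $H$, for small $\varepsilon>0$ we can write
$\mu=\varepsilon x+(1-\varepsilon)\mu'$, with $\mu'$ a fractional solution on
$H$. Both $x$ and $\mu'$ cost at least $\opt(I)$ by Lemma~\ref{lem:bound},
while $\mu$ costs exactly $\opt(I)$. Thus $x\in\Opt(I)$.

It remains to prove invariance. Let $\theta$ be an $s$-ary operation that
preserves every $\Opt(J)$. We build an instance $J$ from $H^s$. Its variables
are the pairs $(v,\mathbf a)$ with $\mathbf a\in H_v^s$. For each constraint
$C=(f_C;v_1,\ldots,v_r)$ of $I$ and all $c^1,\ldots,c^s\in H_C$, include the
constraint
\[
  \Bigl(f_C;\ \bigl(v_1,(c^1_1,\ldots,c^s_1)\bigr),\ \ldots,\
  \bigl(v_r,(c^1_r,\ldots,c^s_r)\bigr)\Bigr)
\]
with multiplicity $N\mu_C(c^1)\cdots\mu_C(c^s)$. Here $N\ge1$ is a common
denominator, so all multiplicities are positive integers. This instance is
used only in the proof.

A feasible assignment $\varphi$ of $J$ defines a homomorphism from $H^s$ onto
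a restriction $H^\varphi$ of $I$. By Lemma~\ref{lem:products}, $H^\varphi$ is
consistent. The images under $\varphi$ of the product distributions
$\mu_v^{\otimes s}$ and $\mu_C^{\otimes s}$ form a fractional solution
$\mu^\varphi$ with full support on $H^\varphi$. Lemma~\ref{lem:bound} gives
\begin{equation}
  \gamma_J(\varphi)=N\cost(\mu^\varphi)\ge N\opt(I).
  \label{eq:cover}
\end{equation}
For the projection $\pi_i(v,\mathbf a)=a_i$ we have $\mu^{\pi_i}=\mu$, so
equality holds in~\eqref{eq:cover}. Hence $\pi_1,\ldots,\pi_s\in\Opt(J)$, and
so $\varphi=\theta(\pi_1,\ldots,\pi_s)\in\Opt(J)$.

Equality therefore holds in~\eqref{eq:cover} for this $\varphi$ too, which
means that $H^\varphi$ is stable. By maximality, $H^\varphi\subseteq H$. This
says precisely that $\theta$ preserves each $H_v$ and $H_C$.
\end{proof}

\section{Computing the coefficients}
\label{sec:coeff}

Assume $\BO(\cG_{\cF})$, and fix the operation $m$ from
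Lemma~\ref{lem:maltsev}. Theorem~\ref{thm:local} describes $\Opt(I)$ by
$m$-invariant constraints of bounded arity. Starting from $D^V$ and
intersecting with them one at a time, Theorem~\ref{thm:bd} gives a compact
representation of $\Opt(I)$ in polynomial time.

\subsection{The leading coefficient}
\label{sec:sum}

\begin{lemma}
\label{lem:sum}
Let $G=g_I\prod_{j}\one_{R_j}$, where each $\one_{R_j}\in\cG^+$ is the
indicator of a given relation of bounded arity, applied to variables of $I$.
Then $\sum_xG(x)$ can be computed in time polynomial in the size of $I$ and
the number of relations.
\end{lemma}

\begin{proof}
Let $n$ be the number of variables. Every $G^{[i]}$ belongs to $W_{\cG^+}$.
For $i=n,n-1,\ldots,1$, we construct a compact representation of
$\supp G^{[i]}$ and a procedure for evaluating $G^{[i]}$. If a support is
empty, the answer is zero. For $i=n$, intersect $\Opt(I)$ with the $R_j$,
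which are $m$-invariant. Values of $G$ are computed directly.

Suppose that both objects are available for some $i\ge2$. Let $U$ be the
projection of $\supp G^{[i]}$ onto the first $i-1$ coordinates. For $x\in U$,
let $\nu(x)$ be the row $G^{[i]}(x,\ast)$, scaled so that its first nonzero
entry is $1$. By Theorem~\ref{thm:cc}, the set $E=\nu(U)$ has at most $q$
elements. Since $m$ preserves $\Omega_{G^{[i]}}$, it induces a Mal'tsev
operation on $E$ for which $\nu$ is a homomorphism.

We compute $E$ as follows. Evaluate $\nu$ on the compact representation of
$U$ and keep one tuple for each value. Then apply $m$ to triples of kept
tuples until no new value appears. The representation generates $U$, so this
finds all of $E$, its operation table, and a preimage of each element.

Append the value of $\nu$ to these preimages and to the tuples representing
$U$. Since the last coordinate is determined by the others, this gives a
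compact representation of
\[
  \widehat U=\{(x,\nu(x)):x\in U\}.
\]
We can now find $\nu(x)$, or recognize that $x\notin U$, by
Theorem~\ref{thm:bd} and without evaluating $G^{[i]}$. If $z_0$ is the first
nonzero position of $\nu(x)$, then
\begin{equation}
  G^{[i-1]}(x)=G^{[i]}(x,z_0)\sum_{z\in D}\nu(x)_z.
  \label{eq:eliminate}
\end{equation}
Outside $U$, the function $G^{[i-1]}$ is zero.

Let $E'\subseteq E$ consist of the vectors with nonzero sum. It is the image
of the $m$-invariant relation $\supp G^{[i-1]}$, so it is a subalgebra or is
empty. Restricting the last coordinate of $\widehat U$ to $E'$ and then
dropping it gives a compact representation of $\supp G^{[i-1]}$.

Equation~\eqref{eq:eliminate} makes only one call to the preceding level.
Thus one evaluation at any level uses at most $n$ applications of
Theorem~\ref{thm:bd} and one evaluation of $G$. Every number that occurs is
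built from boundedly many values of the $G^{[i]}$, so it lies in $K$ and has
polynomial size. The answer is $\sum_zG^{[1]}(z)$.
\end{proof}

Taking $G=g_I$ computes $z_0$. Together with Lemma~\ref{lem:hard}, this
proves the dichotomy in Theorem~\ref{thm:main}.

\subsection{Later coefficients}
\label{sec:later}

\begin{proof}[Proof of Theorem~\ref{thm:expansion}]
Hardness follows from Lemma~\ref{lem:hard}. For the algorithm, fix $k$ and a
feasible instance $I$ with constraints $C_1,\ldots,C_s$. For a partial
assignment $\alpha$, let $I^\alpha$ be $I$ with constants imposing $\alpha$.
It is again an instance over $\cF$.

Let $\mathcal R$ be a list of constraints of bounded arity whose indicators
belong to $\cG^+$. Define
\[
  S(\alpha,\mathcal R)=\sum_xw_I(x)\,t^{\gamma_I(x)},
\]
where $x$ extends $\alpha$, satisfies $\mathcal R$, and has cost at most
$\opt(I)+k$. We compute this sum recursively. If
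$\opt(I^\alpha)>\opt(I)+k$, it is zero. Otherwise Lemma~\ref{lem:sum} gives
the contribution of the assignments in $\Opt(I^\alpha)$.

For the other assignments, let $P_i$ be the projection of $\Opt(I^\alpha)$
onto the variables of $C_i$. We can compute it by Theorem~\ref{thm:bd}. An
extension of $\alpha$ that satisfies all the $P_i$ is a solution of the
restriction given by Theorem~\ref{thm:local} for $I^\alpha$, and so it is
optimal. Every other extension therefore has a unique first index $i$ at
which its restriction $\beta$ to the variables of $C_i$ lies outside $P_i$.
These extensions contribute
\[
  \sum_{i\in[s]}\ \sum_{\substack{\beta\notin P_i\\
  \beta\text{ compatible with }\alpha}}
  S\bigl(\alpha\cup\beta,\ \mathcal R\cup\{P_1,\ldots,P_{i-1}\}\bigr).
\]
No optimal assignment of $I^\alpha$ extends such a $\beta$. Costs are
integers, so $\opt(I^{\alpha\cup\beta})\ge\opt(I^\alpha)+1$. The recursion
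has depth at most $k+1$ and branching $O(s)$, and it takes polynomial time.

Finally, we account for the higher terms of the constraint values. For
$c\in\dom f$, write
$f(c)=w_f(c)t^{\gamma_f(c)}(1+\varepsilon_f(c))$, where $\varepsilon_f(c)$ is
a polynomial divisible by $t$. In the expansion of
$\prod_C(1+\varepsilon_{f_C}(x_C))$, only sets of at most $k$ constraints
affect the required coefficients. Hence, up to terms of order greater than
$\opt(I)+k$,
\[
  Z_I(t)=\sum_{\substack{Y\subseteq[s]\\|Y|\le k}}\ \sum_\alpha
  S(\alpha,\varnothing)\prod_{i\in Y}\varepsilon_{f_{C_i}}(\alpha_{C_i}).
\]
Here $\alpha$ ranges over the assignments to the variables of the constraints
in $Y$ that give each of them finite cost. There are polynomially many terms.
\end{proof}

\section{Deciding the tractability criterion}
\label{sec:decide}

Theorem~\ref{thm:lm} decides Block Orthogonality for a finite language, but
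$\cG_{\cF}$ is infinite and has unbounded arity. We construct a finite subset
whose low tensor powers have the same automorphisms and twins as those of the
whole family.

\subsection{Finitely many test instances}

Fix $a\ge1$ and put $V_a=D^a\times\{0,1\}$. For $i\in[a]$, define
$\pi_i:V_a\to D$ by $\pi_i(u,b)=u_i$. Let $\Sigma$ be a set of constraints on
the variables $V_a$, each having finite cost under every $\pi_i$. There are
finitely many choices of $\Sigma$.

Identify a vector $J\in\mathbb N^\Sigma$ with the instance having those
multiplicities. Call an assignment \emph{$\Sigma$-feasible} if every
constraint in $\Sigma$ has finite cost under it. Define
\[
  \mathcal K_\Sigma=\bigl\{J\in\mathbb N^\Sigma:
  \gamma_J(\pi_i)\le\gamma_J(y)
  \text{ for all }i\in[a]\text{ and all $\Sigma$-feasible }y\bigr\}.
\]
This is the set of integer points of a pointed rational cone. It has a
computable finite Hilbert basis $J_1,\ldots,J_p$, which generates it under
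addition~\cite[Section~16.4]{Schrijver}.

Put $J_0=J_1+\cdots+J_p$. Discard $\Sigma$ if some entry of $J_0$ is zero, in
which case no member of $\mathcal K_\Sigma$ uses all of $\Sigma$. Otherwise
call $J_0$ and $J_0+J_1,\ldots,J_0+J_p$ \emph{test instances}. Each uses
every constraint of $\Sigma$, so every $\pi_i$ is optimal for it. Let $\cG_a$
be the finite set of ground functions of all test instances, over all
$\Sigma$. It is computable by exhaustive search.

\begin{lemma}
\label{lem:transfer}
Let $y^1,\ldots,y^a:V_a\to D$ satisfy
\begin{equation}
  \prod_{i\in[a]}g(y^i)=\prod_{i\in[a]}g(\pi_i)
  \qquad\text{for every }g\in\cG_a.
  \label{eq:test}
\end{equation}
Let $I$ be an instance with variable set $V$, and let $\kappa:V\to V_a$ be a
map such that $\pi_i\circ\kappa\in\Opt(I)$ for all $i$. Then
\[
  \prod_{i\in[a]}g_I(y^i\circ\kappa)=\prod_{i\in[a]}g_I(\pi_i\circ\kappa).
\]
\end{lemma}

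\begin{proof}
Rename the variables of $I$ according to $\kappa$, obtaining an instance $J$
on $V_a$. An assignment $y$ has the same cost and weight in $J$ as
$y\circ\kappa$ has in $I$. The $\pi_i$ attain $\opt(I)$, so $\opt(J)=\opt(I)$
and $g_J(y)=g_I(y\circ\kappa)$.

Let $\Sigma$ be the set of constraints occurring in $J$. Then
$J\in\mathcal K_\Sigma$, the set $\Sigma$ was not discarded, and
$J=\sum_jn_jJ_j$ for nonnegative integers $n_j$. For the test instances of
$\Sigma$, the right side of~\eqref{eq:test} is nonzero. So every $y^i$ is
optimal for $J_0$ and for each $J_0+J_j$. In particular, it is
$\Sigma$-feasible. Subtracting costs and dividing weights gives, for each
$j\in[p]$,
\[
  \gamma_{J_j}(y^i)=\gamma_{J_j}(\pi_i)\quad(i\in[a]),\qquad
  \prod_iw_{J_j}(y^i)=\prod_iw_{J_j}(\pi_i).
\]
Costs add and weights multiply under sums of instances, so both relations
hold for $J$. The first shows that every $y^i$ is optimal for $J$. The second
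then gives the claim.
\end{proof}

\begin{lemma}
\label{lem:same}
If $\cG_a\subseteq\cH\subseteq\cG_{\cF}$, then $\cH^{\otimes a}$ and
$\cG_a^{\otimes a}$ have the same automorphisms and the same twins.
\end{lemma}

\begin{proof}
Automorphisms and twins of the larger family are also such for the smaller
one. For the converse, fix $g_I\in\cH$ and a tuple $\mathbf u=(u_v)_{v\in V}$
over $D^a$ with $g_I^{\otimes a}(\mathbf u)\ne0$. Each of the $a$ assignments
encoded by $\mathbf u$ is then optimal.

Let $\sigma$ be an automorphism of $\cG_a^{\otimes a}$. The maps
$y^i(u,b)=\sigma(u)_i$ satisfy~\eqref{eq:test}. Applying
Lemma~\ref{lem:transfer} with $\kappa(v)=(u_v,0)$ shows that $\sigma$
preserves the value $g_I^{\otimes a}(\mathbf u)$. The same argument for
$\sigma^{-1}$ shows that $\sigma$ also preserves zero values.

Now let $u,u'$ be twins for $\cG_a^{\otimes a}$, and suppose that
$u_{v_0}=u$. Let $y^i$ agree with $\pi_i$ except that $y^i(u,1)=u'_i$. Only
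one argument has changed, so~\eqref{eq:test} holds. Put $\kappa(v_0)=(u,1)$
and $\kappa(v)=(u_v,0)$ for $v\ne v_0$. By Lemma~\ref{lem:transfer},
replacing $u$ by $u'$ at $v_0$ preserves the nonzero value
$g_I^{\otimes a}(\mathbf u)$. Interchanging $u$ and $u'$ handles zero values.
\end{proof}

\subsection{Proof of decidability}

\begin{theorem}[A finite language for the criterion]
\label{thm:finite}
From $q$ and $\cF$ one can compute a finite set $\cG^*\subseteq\cG_{\cF}$
such that $\BO(\cG_{\cF})$ holds if and only if $\BO(\cG^*)$ holds.
\end{theorem}

\begin{proof}
Compute $K$ and the sets $Q_n$ of Theorem~\ref{thm:lm}. Let $a^*\ge1$ bound
the degrees of their members, and put $\cG^*=\bigcup_{a\le a^*}\cG_a$. One
implication follows from $\cG^*\subseteq\cG_{\cF}$.

Assume $\BO(\cG^*)$, and let $\cH$ be finite with
$\cG^*\subseteq\cH\subseteq\cG_{\cF}$. By Lemma~\ref{lem:same}, the relations
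$\approx_{\cH}$ and $\approx_{\cG^*}$ coincide on monomials of each degree
$a\le a^*$. Parts~(c) and~(d) of Theorem~\ref{thm:lm} then give $\BO(\cH)$.
Every finite subset of $\cG_{\cF}$ lies in such an $\cH$, so $\BO(\cG_{\cF})$
holds.
\end{proof}

Applying Theorem~\ref{thm:lm}(a) to $\cG^*$ decides $\BO(\cG_{\cF})$. This
completes the proof of Theorem~\ref{thm:main}. We claim termination of this
decision procedure, and no useful bound on its running time.

\section{Conclusion}

The weighted sum over optimal assignments is either polynomial-time
computable or $\#\mathrm P$-hard, for every finite domain and every finite
language of costs and algebraic complex weights. The criterion is Block
Orthogonality for a computable finite set of ground functions. With
constants, it also classifies each fixed order of the low-temperature
expansion.

The main ingredient is independent of counting. Whenever optimization is not
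$\mathrm{NP}$-hard, the set of all optimal solutions has an efficiently
computable description by ordinary constraints, and this description keeps
the polymorphisms shared by the optimal sets. Classifying $\LT_k$ for
$k\ge1$ without constants remains open.

\appendix
\section{Examples}
\label{app:examples}

In the first three examples below, and in Appendix~\ref{app:constants}, the
tractable languages have ground functions that are indicators of conjunctions
of equalities and constants. Every generated function is then a scalar
multiple of such an indicator, so Block Orthogonality holds.

\subsection{The Potts model}

Let $f(a,b)=1$ if $a=b$, and $f(a,b)=t$ otherwise. The optimal assignments
are constant on connected components, so $\LT_0(\{f\})$ is tractable. For
$q=2$, adding constants turns the problem into counting minimum $s$--$t$
cuts. The implication relation is then an optimal set: pin $u=0$ and $v=1$,
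and take the path $u,x,y,v$. It has no Mal'tsev polymorphism, so the
criterion fails.

\subsection{Horn constraints}

Take $q=2$ and a finite set of Horn relations containing implication. For
each relation $R$, let $f_R(c)=t^{c_1+\cdots+c_r}$ on $R$ and zero elsewhere,
and add constants. On the variables that occur in constraints, the least
model is the unique optimum. Hence every $\LT_k$ is tractable, although no
Mal'tsev operation preserves the relations $\dom f_R$.

\subsection{Feasible values can be hard to find}
\label{app:feasibility}

Take $q=2$. Let $f(0,0,0,0)=1$, let $f(a,b,c,1)=t$ when exactly one of
$a,b,c$ is $1$, and let all other values be zero. Every constrained variable
is zero in an optimal assignment, so the criterion holds. However, suppose
that all constraints share their last variable. Deciding whether it can take
the value $1$ in a feasible assignment is the positive one-in-three
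satisfiability problem. Thus Definition~\ref{def:consistent} cannot be
replaced by exact feasibility of each value.

\subsection{Why constants are needed for later coefficients}
\label{app:constants}

Take $q=4$ and $\cF=\{f,u\}$, where
\[
  f=\begin{pmatrix}1&0&0&0\\0&t^{-1}&0&0\\0&0&1&1\\0&0&1&0\end{pmatrix},
  \qquad u=(1,0,t,t).
\]
Consider a connected component that contains a constraint. If it contains
$u$, its unique optimum is the all-$0$ assignment. Otherwise its unique
optimum is the all-$1$ assignment. So $\BO(\cG_{\cF})$ holds.

Now put $f$ on the edges of a connected graph and $u$ on one vertex. The
optimum is zero. The assignments of cost one take values in $\{2,3\}$ and
have no edge with value $3$ at both ends. Thus $z_1$ is the number of
independent sets, and $\LT_1(\cF)$ is $\#\mathrm P$-hard.

\end{document}
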